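\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\proofstep}[1]{\par\medskip\noindent{\bfseries\boldmath #1}\par\nobreak\smallskip}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dmu}{\,\mathrm d\mu}
\newcommand{\A}{\mathcal A}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for\\ $-\Delta_{m,g}u=\lambda e^u|\nabla u|^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Sun, Wang and Zhang proved that the equation
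\[
-\Delta_{m,g}u=\lambda e^u|\nabla u|^q,\qquad m>1,\quad q\in\mathbb R,\quad\lambda>0,
\]
has no nonconstant positive $C^1$ weak solution on a complete noncompact manifold with $\Ric_g\ge0$. We give a short proof of the whole theorem. For $q>m-1$, we define an auxiliary function through a first-order ordinary differential equation and integrate by parts once. For $q\le m-1$, one test function suffices. Both cases end with the same cutoff argument, which uses only Bishop's volume bound. No Nash--Moser iteration, Sobolev inequality or Harnack inequality is needed beyond standard interior regularity.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $(M^n,g)$, $n\ge2$, be a complete, connected and noncompact Riemannian manifold with $\Ric_g\ge0$. This note concerns the equation
\begin{equation}\label{eq:main}
 -\Delta_{m,g}u=\lambda e^u|\nabla u|^q,
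 \qquad m>1,\quad q\in\mathbb R,\quad\lambda>0,
\end{equation}
for the $m$-Laplacian $\Delta_{m,g}u=\diver(|\nabla u|^{m-2}\nabla u)$. Our purpose is an elementary proof that its positive solutions are constant.

Without the factor $e^u$, Liouville theorems go back to Lions~\cite{Lions85} for $m=2$ and to Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron~\cite{BGV14} in the quasilinear case. The power model $-\Delta_mu=u^p|\nabla u|^q$ in $\mathbb R^n$ was studied in \cite{BGV19,FPS20,BV21,LZ}, among other papers. Wu, Yan and Zhu~\cite{WYZ26} completed the range $q\ge m-1$ for $1<m<n$ and all real $p$, and Lu~\cite{Lu26} has just extended this to manifolds. Both papers construct an auxiliary function adapted to the homogeneity of $u^p$, and their theorems do not include~\eqref{eq:main}.

For the exponential equation, small values of $q$ can be reached by test-function methods for differential inequalities~\cite{MP99,SXX22}. Lu and Zhu~\cite{LZ} treated bounded solutions in $\mathbb R^n$ for $q>m$. The result for all $q$ and all positive solutions is due to Sun, Wang and Zhang~\cite{SWZ}, and theirs is the only earlier proof we know. It has five cases. The case $q>m$ combines a Nash--Moser gradient estimate, a recursion over superlevel sets and the weak Harnack inequality. The case $q=m$ quotes the Liouville theorem for $m$-harmonic functions~\cite{WZ11}. The case $m-1<q<m$ rests on an explicit auxiliary function with several parameters, a long positivity computation, a second Moser iteration and a doubling argument.

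We treat these three cases together. Instead of writing down an auxiliary function and checking a sign, we define it implicitly so that the sign is automatic. Let $\psi(t,k)$ solve
\begin{equation}\label{eq:ode}
 (m-1)\psi_t=k-\lambda e^t\psi^{\theta},\qquad \psi(0,k)=k,\qquad\text{where }\theta=q-m+1>0,
\end{equation}
and define $w$ by $|\nabla u|=\psi(u,w)$. At a critical point of $w$, equation~\eqref{eq:main} says that the level set of $u$ has mean curvature exactly $w$. The Bochner formula then produces the good term $w^2/(n-1)$, and the nonlinearity drops out of the computation. It survives only in the quotient $\psi_k/\psi$, for which a crude bound is enough.

Several ingredients are borrowed. Comparison of $|\nabla u|$ with a one-dimensional profile is Modica's idea~\cite{Modica}. The closest precedent we know is the work of Andrews and Xiong~\cite{AX}. They apply a two-point maximum principle, on compact manifolds or under bounded geometry, to profiles along which the quantity $k$ in~\eqref{eq:ode} is decreasing or otherwise prescribed, and they also sweep through families of such profiles. When $\lambda=0$, our $w$ is essentially the logarithmic gradient of Cheng and Yau~\cite{CY}. The identity behind Lemma~\ref{lem:bochner} is classical~\cite{Yano}. Keeping the Bochner formula in divergence form, with the tensor $\A$ of Section~\ref{sec:high}, follows~\cite{SWZ,Lu26}. Lemma~\ref{lem:vanishing} is an argument of Keller--Osserman type with an exponential weight in the manner of Agmon~\cite{Agmon}. What we add is the use of the constant $k$ as the auxiliary function, together with the vector field of Lemma~\ref{lem:field}.

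\subsection*{Main results}

We denote the Riemannian measure by $\mu$ and geodesic balls by $B(x,R)$. As in~\cite{SWZ}, a \emph{$C^1$ weak solution} is a function $u\in C^1(M)$ such that $e^u|\nabla u|^q$ is locally integrable and
\begin{equation}\label{eq:weak}
 \int_M|\nabla u|^{m-2}\langle\nabla u,\nabla\varphi\rangle\dmu
 =\lambda\int_Me^u|\nabla u|^q\varphi\dmu
 \qquad\text{for all }\varphi\in C_c^\infty(M).
\end{equation}
The conventions are $0^0=1$, and $0^q=+\infty$ for $q<0$.

\begin{theorem}[{\cite[Theorem~1.1]{SWZ}}]\label{thm:main}
Let $m>1$, $q\in\mathbb R$ and $\lambda>0$. Every positive $C^1$ weak solution of~\eqref{eq:main} on $M$ is constant.
\end{theorem}

\begin{corollary}[\cite{SWZ}]
A $C^1$ weak solution of~\eqref{eq:main} that is bounded below is constant. If $q\le0$, there is no such solution.
\end{corollary}

\begin{proof}
Adding a constant to $u$ changes only $\lambda$, and constants are not solutions when $q\le0$.
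\end{proof}

The exponential form of the coefficient is used in just one step of the proof for $q>m-1$. We therefore obtain the following by-product, with weak solutions defined in the same way.

\begin{proposition}\label{prop:general}
Let $f\in C^\infty([0,\infty))$ be nonnegative, and let $u$ be a positive $C^1$ weak solution of $-\Delta_{m,g}u=f(u)|\nabla u|^q$ on $M$. If $q\ge m$, or if $m-1<q<m$ and $u$ is bounded, then $u$ is constant.
\end{proposition}

The local gradient estimate \cite[Proposition~1.4]{SWZ} is a separate result, which we neither use nor reprove. Section~\ref{sec:prelim} contains two short lemmas. Section~\ref{sec:high} deals with $q>m-1$, and Section~\ref{sec:low} with $q\le m-1$.

\section{Preliminaries}\label{sec:prelim}

Given a positive solution $u$, put $s=|\nabla u|$ and $\Omega=\{s>0\}$. We quote two standard facts.

\begin{enumerate}
\item \emph{Interior regularity: $u\in C^\infty(\Omega)$.} Near a point of $\Omega$ the equation is uniformly elliptic, with smooth structure functions and a bounded right-hand side. So $u$ is $C^{1,\alpha}$ there~\cite{DiBenedetto83,Tolksdorf84}, and then smooth by Schauder theory~\cite{GT}.
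\item \emph{Bishop's inequality:} $\mu(B(o,R))\le C(n)R^n$ for all $o\in M$ and $R>0$; see \cite[Chapter~7]{Petersen}.
\end{enumerate}

On $\Omega$, define
\[
 \nu=\frac{\nabla u}{s},\qquad h=-\diver\nu,\qquad X=\nabla_\nu\nu+h\nu .
\]
Thus $h$ is the mean curvature of the level sets of $u$.

\begin{lemma}\label{lem:bochner}
On $\Omega$,
\begin{equation}\label{eq:bochner}
 \nabla_\nu\nu=\nabla\log s-(\partial_\nu\log s)\,\nu,\qquad
 \langle X,\nu\rangle=h,\qquad
 \diver X\ge\frac{h^2}{n-1}-h^2 .
\end{equation}
\end{lemma}

\begin{proof}
At a given point, take an orthonormal frame with $e_1=\nu$, and let $u_{ij}=\nabla^2u(e_i,e_j)$. Then $e_i(s)=u_{i1}$ and $\nabla_{e_i}\nu=s^{-1}\sum_{j\ge2}u_{ij}e_j$. This gives the two identities, as well as
\[
 \tr\bigl((\nabla\nu)^2\bigr)=s^{-2}\sum_{i,j\ge2}u_{ij}^2
 \ge\frac1{n-1}\Bigl(s^{-1}\sum_{i\ge2}u_{ii}\Bigr)^2=\frac{h^2}{n-1}.
\]
Commuting covariant derivatives, we get $\diver(\nabla_\nu\nu)=\tr((\nabla\nu)^2)-\partial_\nu h+\Ric(\nu,\nu)$. Adding $\diver(h\nu)=\partial_\nu h-h^2$ and using $\Ric_g\ge0$ proves the inequality.
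\end{proof}

By a \emph{cutoff} we mean a nonnegative Lipschitz function $\eta$ on $M$ with compact support. We set $\omega=|\nabla\eta|/\eta$ where $\eta>0$, and $\omega=0$ elsewhere. Then $|\nabla\eta|=\omega\eta$ almost everywhere.

\begin{lemma}[Vanishing lemma]\label{lem:vanishing}
Let $F\ge0$ be continuous on $M$. Suppose there are constants $A,\delta>0$ such that every cutoff $\eta$ satisfies
\begin{equation}\label{eq:vanishing}
 \int_MF\eta^2\dmu\le A\int_{\{\omega>\delta\}}e^{A\sqrt\omega}\,\eta^2\dmu .
\end{equation}
Then $F\equiv0$.
\end{lemma}

\begin{proof}
Fix $o\in M$ and let $R\ge A^2$. On $B(o,R)$ put
\[
 \phi=\frac R{R-d(o,\cdot)},\qquad \eta=e^{-\phi},
\]
and extend $\eta$ by zero. Since $M$ is complete, $\eta$ is a cutoff. Almost everywhere in the ball we have $\omega=\phi^2/R$, and hence $A\sqrt\omega\le\phi$. On $\{\omega>\delta\}$ it follows that $e^{A\sqrt\omega}\eta^2\le e^{-\phi}\le e^{-\sqrt{\delta R}}$. Since $\phi\le2$ on $B(o,R/2)$,
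\[
 e^{-4}\int_{B(o,R/2)}F\dmu\le Ae^{-\sqrt{\delta R}}\mu(B(o,R)).
\]
By Bishop's inequality, the right-hand side tends to zero as $R\to\infty$.
\end{proof}

\section{The range \texorpdfstring{$q>m-1$}{q > m-1}}\label{sec:high}

In this section $\theta=q-m+1>0$, and $u$ is a positive $C^1$ weak solution of~\eqref{eq:main}.

\subsection{A family of scalar profiles}

\begin{lemma}\label{lem:profiles}
Problem~\eqref{eq:ode} defines a smooth positive function $\psi$ on $[0,\infty)\times(0,\infty)$. For each $t\ge0$, the map $\psi(t,\cdot)$ is an increasing diffeomorphism of $(0,\infty)$ onto itself. For each $\varepsilon>0$, there is $L>0$ such that
\begin{equation}\label{eq:sensitivity}
 0<\frac{\psi_k(t,k)}{\psi(t,k)}\le\frac L{\sqrt k}\qquad(t\ge0,\ k\ge\varepsilon).
\end{equation}
\end{lemma}

\begin{proof}
\proofstep{Step 1: Existence and monotonicity.}

Let $\Theta(t,k)=\min\{k,(k/(\lambda e^t))^{1/\theta}\}$. On an interval $[0,T]$, the solution starts at or above the constant $\Theta(T,k)$, and it has positive derivative wherever it lies below this constant. Also $(m-1)\psi_t\le k$. Hence
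\begin{equation}\label{eq:bounds}
 \Theta(t,k)\le\psi(t,k)\le k\Bigl(1+\frac t{m-1}\Bigr).
\end{equation}
So the solution exists for all $t\ge0$ and is smooth in $(t,k)$. Moreover, $\psi(t,k)\to0$ as $k\to0$, and $\psi(t,k)\to\infty$ as $k\to\infty$.

Differentiate~\eqref{eq:ode} twice in $k$. With $b=\theta\lambda e^t\psi^{\theta-1}$, we get
\begin{equation}\label{eq:linearized}
 \begin{aligned}
 (m-1)\partial_t\psi_k+b\,\psi_k&=1,&\qquad\psi_k(0,k)&=1,\\
 (m-1)\partial_t\psi_{kk}+b\,\psi_{kk}&=(1-\theta)\,b\,\psi_k^2/\psi,&\psi_{kk}(0,k)&=0.
 \end{aligned}
\end{equation}
By the integrating factor formula, $\psi_k>0$, and $\psi$ is concave in $k$ if $\theta\ge1$ and convex in $k$ if $\theta<1$. It remains to prove the upper bound in~\eqref{eq:sensitivity}. If $\theta\ge1$, concavity gives $k\psi_k\le\psi$, and $L=\varepsilon^{-1/2}$ will do.

\proofstep{Step 2: The bound for $\theta<1$.}

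Let $k\ge\varepsilon$ and $\ell=1+\log(k/\varepsilon)$. Constants $C$ depend only on $m,\theta,\lambda,\varepsilon$. Writing $\gamma=\lambda e^t\psi^\theta$, we claim that
\begin{equation}\label{eq:upper}
 \psi\le Ck\ell\qquad\text{and}\qquad\gamma\le Ck\ell\qquad\text{for all }t\ge0.
\end{equation}
Both hold at $t=0$. Suppose that the maximum of $\psi$ over some $[0,T]$ is attained at $t_0>0$. At that point $\psi_t\ge0$ and $\psi\ge k$, so $\lambda e^{t_0}k^\theta\le k$ by~\eqref{eq:ode}. Thus $t_0\le C\ell$, and~\eqref{eq:bounds} gives the first bound. Likewise, if the maximum of $\gamma$ over $[0,T]$ is attained at $t_0>0$, then at that point
\[
 0\le\frac{\gamma_t}\gamma=1+\frac{\theta(k-\gamma)}{(m-1)\psi},
 \qquad\text{so}\qquad\gamma\le k+\frac{m-1}\theta\,\psi\le Ck\ell .
\]

Together, the two bounds in~\eqref{eq:upper} give $\psi\le C\ell^{1/\theta}\Theta$. We apply this with $2k$ in place of $k$. By convexity and~\eqref{eq:bounds},
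\[
 k\psi_k(t,k)\le\psi(t,2k)\le C\ell^{1/\theta}\Theta(t,k)\le C\ell^{1/\theta}\psi(t,k).
\]
Since $\ell^{1/\theta}\le C\sqrt k$, this proves~\eqref{eq:sensitivity}.
\end{proof}

\subsection{The auxiliary function and a divergence inequality}

Define $w:M\to[0,\infty)$ by
\[
 s=\psi(u,w)\quad\text{on }\Omega,\qquad w=0\quad\text{on }M\setminus\Omega .
\]
By Lemma~\ref{lem:profiles}, $w$ is smooth and positive on $\Omega$. It is continuous on $M$, because for $k>0$ the sets $\{w>k\}=\{s>\psi(u,k)\}$ and $\{w<k\}=\{s<\psi(u,k)\}$ are open. On $\Omega$, set
\[
 a=\frac{\psi_k(u,w)}{\psi(u,w)},\qquad \A=I+(m-2)\,\nu\otimes\nu,\qquad Y=X-w\nu .
\]
The next lemma is the only place in this section where the partial differential equation enters a computation.

\begin{lemma}\label{lem:Y}
On $\Omega$, we have $Y=a\A\nabla w$. Consequently, $|Y|^2\le ma\langle Y,\nabla w\rangle$.
\end{lemma}

\begin{proof}
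Expanding $\Delta_{m,g}u=\diver(s^{m-1}\nu)$ in~\eqref{eq:main} and dividing by $s^{m-1}$ gives
\[
 h=(m-1)\partial_\nu\log s+\lambda e^us^\theta .
\]
So $X=\A\nabla\log s+\lambda e^us^\theta\nu$, by~\eqref{eq:bochner}. Differentiating $s=\psi(u,w)$ gives $\nabla\log s=\psi_t\,\nu+a\nabla w$. Since $\A\nu=(m-1)\nu$, equation~\eqref{eq:ode} yields
\[
 X=\bigl[(m-1)\psi_t+\lambda e^u\psi^\theta\bigr]\nu+a\A\nabla w=w\nu+a\A\nabla w .
\]
The inequality follows because the eigenvalues $1$ and $m-1$ of $\A$ lie in $(0,m]$.
\end{proof}

Fix $\varepsilon>0$, and take $L$ from~\eqref{eq:sensitivity}. For $k\ge0$, let
\[
 \zeta(k)=(k-\varepsilon)_+^n\exp\bigl(6mn^2L\sqrt k\bigr),\qquad Z(k)=\int_0^k\zeta(\tau)\,\mathrm d\tau .
\]
Then $\zeta$ is $C^1$ and nondecreasing, and
\begin{equation}\label{eq:zeta}
 \zeta'(k)\ge\frac{3mn^2L}{\sqrt k}\,\zeta(k),\qquad 0\le Z(k)\le\frac kn\,\zeta(k)\qquad(k>0).
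\end{equation}
For the second inequality, bound the exponential by its value at $k$ and integrate the power.

\begin{lemma}\label{lem:field}
The vector field $V=\zeta(w)Y+Z(w)\nu$, extended by zero outside $\Omega$, is $C^1$ on $M$. With $Y=0$ outside $\Omega$, it satisfies
\begin{equation}\label{eq:field}
 |V|\le\zeta(w)\bigl(w+|Y|\bigr),\qquad
 \diver V\ge\zeta(w)\Bigl(\frac{w^2}{2n^2}+|Y|^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The field is $C^1$ on $\Omega$, and it vanishes on the open set $\{w<\varepsilon\}$, which contains $M\setminus\Omega$. So it is $C^1$ on $M$, and it suffices to check~\eqref{eq:field} where $w\ge\varepsilon$. The bound on $|V|$ follows from~\eqref{eq:zeta}. Next,
\[
 \diver Y=\diver X+wh-\partial_\nu w,\qquad \diver(Z\nu)=\zeta\,\partial_\nu w-Zh,
\]
where $\zeta$ and $Z$ are evaluated at $w$. The terms with $\partial_\nu w$ cancel in $\diver V$, leaving
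\begin{equation}\label{eq:divV}
 \diver V=\zeta'\langle Y,\nabla w\rangle+\zeta\,(\diver X+wh)-Zh .
\end{equation}
Put $y=\langle Y,\nu\rangle$, so that $h=w+y$ and $|y|\le|Y|$. From Lemmas~\ref{lem:bochner} and~\ref{lem:Y}, together with \eqref{eq:sensitivity} and~\eqref{eq:zeta}, we obtain
\begin{align*}
 \zeta'\langle Y,\nabla w\rangle&\ge\frac{\zeta'}{ma}|Y|^2\ge3n^2\zeta|Y|^2,\\
 \diver X+wh&\ge\frac{w^2}{n-1}-\frac{n-3}{n-1}\,wy-\frac{n-2}{n-1}\,y^2\ge\frac{w^2}{n-1}-w|Y|-|Y|^2,\\
 -Zh&\ge-\zeta\Bigl(\frac{w^2}n+w|Y|\Bigr).
\end{align*}
Since $\frac1{n-1}-\frac1n\ge\frac1{n^2}$, substitution in~\eqref{eq:divV} gives
\[
 \diver V\ge\zeta\Bigl(\frac{w^2}{n^2}-2w|Y|+(3n^2-1)|Y|^2\Bigr).
\]
Now use $2w|Y|\le w^2/(2n^2)+2n^2|Y|^2$ and $n^2-1\ge1$.
\end{proof}

\subsection{Vanishing of the auxiliary function}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q>m-1$]
For any cutoff $\eta$, we have $\int_M\eta^2\diver V\dmu=-2\int_M\eta\langle V,\nabla\eta\rangle\dmu$. By~\eqref{eq:field} and $2|Y|\omega\le|Y|^2+\omega^2$,
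\begin{equation}\label{eq:energy}
 \frac1{2n^2}\int_M\zeta(w)w^2\eta^2\dmu\le\int_M\zeta(w)\,(2w\omega+\omega^2)\,\eta^2\dmu .
\end{equation}
On the set where $w\ge12n^2\omega$, we have $2w\omega+\omega^2\le w^2/(4n^2)$. This part of the right-hand side is absorbed by the left-hand side, which is finite. On the remaining set,
\[
 \zeta(w)\,(2w\omega+\omega^2)\le(24n^2+1)\,\omega^2\,\zeta(12n^2\omega).
\]
The last expression vanishes for $\omega\le\delta:=\varepsilon/(12n^2)$, and it is at most $Ce^{C\sqrt\omega}$ with $C$ independent of $\eta$. Thus~\eqref{eq:vanishing} holds for $F=\zeta(w)w^2$, and Lemma~\ref{lem:vanishing} gives $w\le\varepsilon$ on $M$.

The function $w$ does not depend on $\varepsilon$, so $w\equiv0$. Hence $\Omega$ is empty, and $u$ is constant because $M$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Replace $\lambda e^t$ by $f(t)$ in~\eqref{eq:ode}, and by $1+\max_{[0,t]}f$ in the definition of $\Theta$. Step~1 of Lemma~\ref{lem:profiles} is unchanged, and it proves~\eqref{eq:sensitivity} when $q\ge m$. If $m-1<q<m$ and $u\le T$, then~\eqref{eq:sensitivity} is needed only for $t\le T$. For such $t$ and $k\ge\varepsilon$, we have $\psi_k\le1+T/(m-1)$ by~\eqref{eq:linearized}, and $\psi\ge ck$ for some $c>0$ by~\eqref{eq:bounds}. So~\eqref{eq:sensitivity} holds in this case too. The rest of the argument applies with $f(u)$ in place of $\lambda e^u$.
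\end{proof}

\section{The range \texorpdfstring{$q\le m-1$}{q <= m-1}}\label{sec:low}

Here we use a standard test function, as in~\cite{MP99} and \cite[Section~6]{SWZ}. Lemma~\ref{lem:vanishing} lets us handle both signs of $q$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q\le m-1$]
By mollification, \eqref{eq:weak} holds for all compactly supported Lipschitz functions. Taking $\varphi=e^{-u}\eta^2$ with a cutoff $\eta$, we find
\[
 \int_M\bigl(\lambda s^q+e^{-u}s^m\bigr)\eta^2\dmu\le2\int_Me^{-u}s^{m-1}\omega\,\eta^2\dmu .
\]
Let $c=\frac12\min\{\lambda,1\}$ and $F=e^{-u}s^{m-1}(1+s)$. Considering $s\le1$ and $s\ge1$ separately shows that $\lambda s^q+s^m\ge c\,s^{m-1}(1+s)$. Since $e^{-u}\le1$, it follows that
\[
 c\int_MF\eta^2\dmu\le2\int_Me^{-u}s^{m-1}\omega\,\eta^2\dmu .
\]
On the set where $4\omega\le c(1+s)$, we have $2e^{-u}s^{m-1}\omega\le cF/2$, and this part is absorbed by the left-hand side. On the remaining set, $\omega>c/4$ and $s<4\omega/c$. Therefore
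\[
 \int_MF\eta^2\dmu\le\Bigl(\frac4c\Bigr)^m\int_{\{\omega>c/4\}}\omega^m\eta^2\dmu ,
\]
which implies~\eqref{eq:vanishing}. Lemma~\ref{lem:vanishing} gives $F\equiv0$, so $\nabla u\equiv0$ and $u$ is constant.
\end{proof}

\end{document}
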